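\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem*{Thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{{\mathbb H}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Rob}{{\mathcal R}}
\newcommand{\Act}{{\mathcal T}}
\newcommand{\Gm}{{\Gamma}}
\newcommand{\gm}{{\gamma}}
\newcommand{\ka}{{\kappa}}
\newcommand{\lm}{{\lambda}}
\newcommand{\de}{{\delta}}
\newcommand{\te}{{\theta}}
\newcommand{\si}{{\sigma}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\Rh}{\widehat{\R}}
\newcommand{\Ch}{\widehat{\C}}
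\let\Im\undefined
\let\Re\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[AC spectrum up to and beyond the band edges]{Absolutely continuous spectrum up to and beyond the band edges for multi-type Galton Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Laplacian and the adjacency operator on multi-type Galton Watson trees whose offspring law is close in total variation to that of a tree of finite cone type. Leaves are allowed and, for the Laplacian, no moment is assumed. We prove that the entire absolutely continuous spectrum of the deterministic tree persists and carries no singular continuous spectrum. The same holds in certain regions outside the deterministic spectrum. Without leaves and under a first moment condition the spectrum is purely absolutely continuous there, and no lower moment suffices. For bond percolation on a rooted regular tree with parameter near one, this determines the spectral type at all energies.
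\end{abstract}

\maketitle

\section{Introduction and main result}

Klein \cite{Kl} proved that a weak random potential on a regular tree leaves the spectrum purely absolutely continuous away from the band edges. Other approaches followed in \cite{ASW,FHS,KLW2}. Keller \cite{Ke2} obtained an analogous result for random geometry. His theorem concerns multi-type Galton Watson trees without leaves which are close to a tree of finite cone type in a metric involving a moment of order $p>1$. It applies to compact sets of energies that avoid finitely many points, among them the band edges, and the permitted size of the perturbation depends on the set.

In this paper we remove these restrictions. A single bound on the total variation distance suffices for the whole absolutely continuous spectrum of the deterministic tree, and we also reach energies outside of it. Leaves are known to create eigenvalues, see e.g. \cite{AB}. We show that no singular continuous spectrum accompanies them.

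Trees with leaves and one vertex type were treated by Bordenave \cite{Bo} and by Arras and Bordenave \cite{AB}. In the presence of leaves, these works give an absolutely continuous component on a Borel set with dense complement, and they do not exclude singular continuous spectrum. Bordiga, Cipolloni and Salvi \cite{BCS} recently showed that the \emph{averaged} spectral measure of a supercritical tree has positive density up to the spectral edges. This does not determine the spectral type of a realization. Indeed, Becker and Oltman \cite{BO} proved that slightly supercritical percolation clusters have no absolutely continuous spectrum.

For random potentials which have a density, absolutely continuous spectrum near and beyond the band edges was discovered by Aizenman and Warzel \cite{AW}, see also Drogin and Smart \cite{DS}. Our theorem can be read as a counterpart of this resonant delocalization for random geometry, where the disorder is discrete and spectral averaging is not available.

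\subsection{The model}

Let $\A$ be a finite set of \emph{labels}. A \emph{configuration} is a vector $s\in\N_0^{\A}$, and we put $\|s\|=\sum_k s_k$. A branching process $b$ is given by probabilities $\PP_j(s)=\PP_j^{(b)}(s)$, $j\in\A$. Independently of all other vertices, a vertex of label $j$ has $s_k$ forward neighbors of label $k$, for all $k\in\A$, with probability $\PP_j(s)$. We also write $\PP_j$ for the law of the resulting tree $\te$ when the root $o$ has label $j$. The phrase `almost surely' refers to each $\PP_j$. A vertex $x$ has label $a(x)$, distance $|x|$ from the root, set of forward neighbors $S_x$ and forward tree $\te_x$. The following assumption of \cite{Ke2} is made only where stated.
\begin{itemize}
\item[(F)] There are no leaves, i.e., $\PP_j(0)=0$ for all $j\in\A$.
\end{itemize}

A \emph{substitution matrix} is a matrix $M=(M_{j,k})_{j,k\in\A}$ of positive integers, with $M\geq2$ if $|\A|=1$. The deterministic process $b_M$ gives each vertex of label $j$ the configuration $M_j=(M_{j,k})_k$. Its realization $\T=\T^M$ is a tree of finite cone type. We fix $M$ and set, for $p>0$,
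\begin{align*}
d_0(b,b_M)=\max_{j\in\A}\big(1-\PP_j^{(b)}(M_j)\big),\qquad
d_p(b,b_M)=\max_{j\in\A}\sum_{s}\big|\PP_j^{(b)}(s)-\PP_j^{(b_M)}(s)\big|\,\|s\|^p.
\end{align*}
Thus $d_0$ is the total variation distance, and $d_0\le d_1\le d_p$ for $p\geq1$. A substitution matrix $M'$ is \emph{admissible} for $b$ if $\PP_j^{(b)}(M'_j)>0$ for all $j$. In particular, $M$ is admissible if $d_0(b,b_M)<1$.

The operator $H=H(\te)$ on $\ell^2(\te)$ is either the Laplacian or the adjacency operator,
\begin{align*}
\Delta\psi(x)=\sum_{y\sim x}(\psi(x)-\psi(y)),\qquad A\psi(x)=\sum_{y\sim x}\psi(y),
\end{align*}
on its maximal domain. The Laplacian is always selfadjoint \cite{W}. If $H=A$, we assume that it is almost surely selfadjoint. This is the case for bounded branching, and for one label and finite mean \cite{BLS}. The spectral measure of $H$ with respect to $\de_x$ is denoted by $\mu_x$.

Let $\si_M=\si_{\mathrm{ac}}(H(\T^M))$. This is a finite union of compact intervals that does not depend on the label of the root \cite{Ke1,KLW1}. The truncated Green functions of $\T$ have continuous boundary values $\xi_j(E)$, $j\in\A$, $E\in\R$, see Section~\ref{ss:stab}. Let $\rho(E)$ be the spectral radius of the matrix $(|\xi_j(E)|M_{j,k})_{j,k}$ and
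\begin{align*}
\Lambda=\{E\in\R\mid \rho(E)>1\}.
\end{align*}
We will see that $\Lambda$ is an open neighborhood of $\si_M$. For the regular tree, $M=K$, and $H=A$, one has $\si_M=[-2\sqrt K,2\sqrt K]$ and $\Lambda=(-K-1,K+1)$.

\subsection{Main result}

\begin{Thm}
For every compact $I\subset\Lambda$ there is $\de>0$ with the following property. Let $d_0(b,b_M)<\de$, let $M'$ be admissible for $b$ and let $J=I\cap\si_{M'}$. Then, almost surely:
\begin{itemize}
\item[(a)] $H(\te)$ has no singular continuous spectrum in $J$.
\item[(b)] If $\te$ is infinite, then the absolutely continuous part of every $\mu_x$ has a positive density almost everywhere on $J$.
\item[(c)] Every eigenvalue in $J$ is an eigenvalue of a finite principal submatrix of $H(\te)$. In particular, it is an algebraic integer.
\item[(d)] If in addition $d_1(b,b_M)\le1$, then the eigenspaces of eigenvalues in $J$ are spanned by finitely supported functions. If also {\rm(F)} holds, then the spectrum in $J$ is purely absolutely continuous.
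\end{itemize}
In particular, there is $\de>0$, depending only on $M$, for which this holds with $J=\si_M$.
\end{Thm}

In the setting of \cite{Ke2} we obtain the full range of energies and the optimal range of $p$.

\begin{Cor}\label{c:pure}
There is $\de>0$ such that, for all $b$ with {\rm(F)} and $d_1(b,b_M)<\de$, the spectrum of $\Delta(\te)$ almost surely contains $\si_M$ and is purely absolutely continuous there. For every $p\in(0,1)$ this is false for the binary tree if $d_1$ is replaced by $d_p$.
\end{Cor}

For regular trees the theorem can cover all energies.

\begin{Cor}\label{c:regular}
Let $2\le K\le D$ be integers with $2\sqrt D<K+1$. There is $\de>0$ such that the following holds for every Galton Watson tree with one label whose largest possible offspring number is $D$ and for which $\PP(K)>1-\de$. Almost surely on the event that $\te$ is infinite,
\begin{align*}
\si(A)=\si_{\mathrm{ac}}(A)=[-2\sqrt D,2\sqrt D],\qquad \si_{\mathrm{sc}}(A)=\emptyset,
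\end{align*}
and all eigenspaces are spanned by finitely supported functions. Under {\rm(F)} there are no eigenvalues.
\end{Cor}

\begin{Remark}
(a) The case $D=K$ includes bond percolation on the rooted $K$-ary tree with parameter close to one. So an infinite cluster has no mobility edge in this regime.

(b) Remark~(d) in \cite{Ke2} suggests that there is absolutely continuous spectrum outside of $\si_M$, and asks whether singular spectrum can be excluded altogether. The theorem confirms the first point whenever an admissible $\si_{M'}$ overlaps $I\setminus\si_M$ in an interval. Corollary~\ref{c:regular} answers the question for the adjacency operator on the trees considered there.

(c) We make no claim about energies outside of $\Lambda$, or outside of all admissible $\si_{M'}$. Our $\de$ comes from compactness and is not uniform in $M$. In particular, the Poisson trees of large degree treated in \cite{AB} are not covered.
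\end{Remark}

\subsection{Outline of the proof}

We first single out a set of \emph{robust} vertices, defined by the geometry alone. A two step estimate bounds the second moment of $1/\Im\Gm_x(z)$, for the truncated Green function $\Gm_x$ of a robust vertex, in terms of a quantile $\tau(z)$. Where $\tau$ stays bounded, the spectral measure of every vertex with a robust forward neighbor is absolutely continuous. The other vertices form finite components, and these can only carry eigenvalues.

The main task is to show that $\tau$ is locally bounded. Suppose it is not. Then a limit yields a real solution of the Green function recursion, together with rescaled imaginary parts. Apart from finitely many energies, we show that the law of this solution has a density bounded from below on the whole projective line. This produces disjoint resonance events whose probabilities add up to more than one.

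The idea of counting resonances, and the condition defining $\Lambda$, go back to \cite{AW}. Our use of the Cauchy Schwarz inequality follows \cite{FHS,KLW2}, and the analysis of near equality is related to \cite{ASW,JLW}. Fourier decay and elliptic maps are used in \cite{BCS} to study the law of real boundary values at almost every energy. We cannot discard a null set of energies, and we give direct arguments for these two steps.

Section~\ref{s:pre} contains preliminaries and Section~\ref{s:ineq} the estimates on the Green function. In Section~\ref{s:crit} we study the energies at which $\tau$ is unbounded. The theorem and its corollaries are proven in Section~\ref{s:proof}.

\section{Preliminaries}\label{s:pre}

Let $\h$ be the upper half plane, $\Ch$ the Riemann sphere and $\Rh=\R\cup\{\infty\}$. We write $\eta=\Im z$ for $z\in\h$. The letters $c,C$ denote positive constants which may change from line to line.

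A vertex $x$ is \emph{regular} if its configuration is $M_{a(x)}$. It then has between $2$ and $N:=\max_j\|M_j\|$ forward neighbors, and every label occurs among them. We order forward neighbors by label, so that a vertex of $\te$ with regular ancestors is identified with a vertex of $\T$. For a vector $\xi$ indexed by $\A$ we write $\xi_x=\xi_{a(x)}$.

\subsection{Basic facts about the Green function}

Let $G_x(z)=\langle\de_x,(H-z)^{-1}\de_x\rangle$. The \emph{truncated Green function} $\Gm_x(z)$ is defined in the same way from the operator $H_x$ on $\ell^2(\te_x)$, which is $\Delta(\te_x)+\langle\de_x,\cdot\rangle\de_x$ or $A(\te_x)$, respectively. Put $v_x=1+|S_x|$ in the first case and $v_x=0$ in the second. We write $v_j$ for the value at a regular vertex of label $j$. We have the standard recursion, see \cite{Ke2},
\begin{align}
-1/\Gm_x&=z-v_x+\sum_{y\in S_x}\Gm_y,\label{e:rec}\\
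\Im\Gm_x&=|\Gm_x|^2\Big(\eta+\sum_{y\in S_x}\Im\Gm_y\Big).\label{e:im}
\end{align}
Regarding $x$ as the root, one gets for $y\in S_x$
\begin{align}\label{e:G}
-1/G_x=\Gm_y+R_y,\qquad\text{and so}\qquad |G_x|\le 1/\Im\Gm_y,
\end{align}
where $R_y:\h\to\h$ does not depend on $\te_y$.

The values $\Gm_j$, $j\in\A$, of $\Gm_x$ on $\T^M$ depend only on the label. We use the following two known results.
\begin{itemize}
\item There is $\Sigma_M\subseteq\si_M$, with $\si_M\setminus\Sigma_M$ finite, such that all $\Gm_j$ extend to continuous functions $\h\cup\Sigma_M\to\h$, see \cite[Theorem~6]{KLW1} and \cite[Theorem~3.1]{Ke1}.
\item If $\liminf_{\eta\downarrow0}\int_{I'}|G_x(E+i\eta)|^2dE<\infty$ for an open interval $I'$, then $\mu_x$ is absolutely continuous on $I'$, see \cite[Theorem~4.1]{Kl}.
\end{itemize}

\begin{lemma}\label{l:xi}
For every $E\in\R$ there are $\xi\in\C^{\A}$ and $u\in(0,\infty)^{\A}$ such that $\Im\xi_j\geq0$, $0<|\xi_j|<1$ and
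\begin{align*}
-1/\xi_j=E-v_j+\sum_{k}M_{j,k}\xi_k,\qquad |\xi_j|^2\sum_kM_{j,k}u_k\le u_j,\qquad j\in\A.
\end{align*}
\end{lemma}
\begin{proof}
Let $z=E+i\eta$ with $\eta\le1$. By \eqref{e:im} and $M_{j,j}\geq1$ we have $|\Gm_j|\le1$. Then \eqref{e:rec} gives $|\Gm_j|\geq c$, and \eqref{e:im} gives $\Im\Gm_j\geq c^2\Im\Gm_k$ for all $j,k$. Let $(\xi,u)$ be a limit point of $(\Gm_j,\Im\Gm_j/\max_k\Im\Gm_k)_j$ as $\eta\downarrow0$. Finally, $|\xi_j|<1$ because $\sum_kM_{j,k}u_k>u_j$.
\end{proof}

Given $\xi$ and $u$, we assign to the forward neighbors $x$ of a regular vertex of label $j$ the weights
\begin{align*}
p_x=|\xi_j|^2u_x/u_j .
\end{align*}
They lie in $(0,1)$ and their sum is at most one.

\subsection{Robust vertices and percolation}

\begin{definition}
Let $\Rob$ be the largest set of vertices such that each $x\in\Rob$ is regular, has only regular forward neighbors, and has at most one vertex outside of $\Rob$ in the second sphere of $\te_x$. The elements of $\Rob$ are called \emph{robust}.
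\end{definition}

Whether $x$ is robust depends only on $\te_x$. The next argument is the usual one for regular subtrees of branching processes, compare \cite{PD}.

\begin{lemma}\label{l:rob}
If $d_0=d_0(b,b_M)$ is small enough, then $\PP_j(o\notin\Rob)\le2(N+1)d_0$ for all $j$.
\end{lemma}
\begin{proof}
Start with the set of all vertices and repeatedly remove those that violate the condition. These sets decrease to $\Rob$. Let $q_n$ be the maximum over $j$ of the probability that $o$ is removed within $n$ rounds. Then $q_0=0$ and $q_{n+1}\le(N+1)d_0+N^4q_n^2$. The claim follows by induction if $4N^4(N+1)d_0\le1$.
\end{proof}

Put $\eps_1=1/(7(N+1))$. A \emph{cluster} of a set $U$ of vertices is a connected component of $U$ when all vertices at distance at most two are regarded as adjacent.

\begin{lemma}\label{l:perc}
Let $d_0(b,b_M)\le\eps_1$. Suppose that vertices are called good according to a measurable property of their labeled forward tree, and that $\PP_j(o\text{ is not good})\le\eps_1$ for all $j$. Let $U$ be the set of vertices without a good forward neighbor. Then almost surely all connected components of $U$ are finite. If $d_1(b,b_M)\le1$, then almost surely all clusters of $U$ are finite.
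\end{lemma}
\begin{proof}
The expected number of $y\in S_x$ such that no vertex of $S_x\setminus\{y\}$ is good is at most
\begin{align*}
\max_j\sum_{s\neq0}\PP_j(s)\|s\|\eps_1^{\|s\|-1}\le d_0(b,b_M)+2\eps_1\le3\eps_1 .
\end{align*}
This condition does not involve $\te_y$. So the expected number of forward paths in $U$ of length $n$ with a given starting point is at most $(3\eps_1)^n$. Hence $U$ contains no infinite forward path, which is the first claim.

Suppose that a cluster is infinite. Adding the midpoints between its vertices at distance two, we get an infinite subtree. It contains an infinite forward path on which no two consecutive vertices lie outside of $U$. If $d_1(b,b_M)\le1$, the mean number of forward neighbors is at most $N+1$. So the expected number of such paths of length $2n$ with a given starting point is at most $(2\cdot3\eps_1(N+1))^n=(6/7)^n$.
\end{proof}

\section{The fundamental inequalities}\label{s:ineq}

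In this section $I\subset\R$ is any compact set, and $z\in\h$ has distance at most one from $I$. Constants may depend on $M$ and $I$.

\subsection{The two step estimate}

Let
\begin{align*}
\phi(\zeta)=\frac{1+|\zeta|^2}{\Im\zeta},\qquad\zeta\in\h.
\end{align*}
Then $\phi(-1/\zeta)=\phi(\zeta)$, and $\phi(\zeta+\zeta')\le\phi(\zeta)+\phi(\zeta')$ by the Cauchy Schwarz inequality. Moreover, $\phi(\zeta+w)\le C\phi(\zeta)$ if $w$ is bounded and $\Im w\geq0$. The point of the next lemma is that one Green function in the second sphere may be arbitrary.

\begin{lemma}\label{l:two}
There is $C_1\geq2$ with the following property. If $x$ and its forward neighbors are regular, then for every $y_0$ in the second sphere of $\te_x$
\begin{align*}
\phi(\Gm_x)\le C_1\max_{y\neq y_0}\phi(\Gm_y),
\end{align*}
where $y$ runs through that sphere.
\end{lemma}
\begin{proof}
Let $t$ be the maximum on the right, let $x_1\in S_x$ be the vertex with $y_0\in S_{x_1}$, and put
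\begin{align*}
W_0=z-v_x+\sum_{y\in S_x\setminus\{x_1\}}\Gm_y,\qquad W_1=z-v_{x_1}+\sum_{y\in S_{x_1}\setminus\{y_0\}}\Gm_y.
\end{align*}
Both sums are non-empty. So \eqref{e:rec} and the properties of $\phi$ give $\phi(W_0),\phi(W_1)\le Ct$. If $|\Gm_{x_1}|\le1$, then $\phi(\Gm_x)=\phi(W_0+\Gm_{x_1})\le C\phi(W_0)$. Otherwise $|W_1+\Gm_{y_0}|<1$, so that $\phi(\Gm_{x_1})=\phi(W_1+\Gm_{y_0})\le2/\Im W_1$. In this case $\phi(\Gm_x)\le\phi(W_0)+2\phi(W_1)$.
\end{proof}

\subsection{The moment estimate}

Let $\eps_0=N^{-4}C_1^{-3}$ and define the quantile
\begin{align*}
\tau(z)=\tau^{(b)}(z)=\min\Big\{t>0\ \Big|\ \max_{j\in\A}\PP_j\big(\phi(\Gm_o(z))>t\big)\le\eps_0\Big\}.
\end{align*}
By minimality,
\begin{align}\label{e:quant}
\max_{j\in\A}\PP_j\big(\phi(\Gm_o(z))\geq\tau(z)\big)\geq\eps_0 .
\end{align}

\begin{lemma}\label{l:mom}
For all $b$, $z$ and $j$ we have $\EE_j\big(\phi(\Gm_o(z))^2\,1_{\{o\in\Rob\}}\big)\le C\tau(z)^2$.
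\end{lemma}
\begin{proof}
Let $f(t)=\max_j\PP_j(o\in\Rob,\ \phi(\Gm_o)>t)$. Suppose that $o\in\Rob$ and $\phi(\Gm_o)>C_1t$. By Lemma~\ref{l:two}, two distinct vertices $y$ of the second sphere satisfy $\phi(\Gm_y)>t$. At least one of them is robust. By independence, $f(C_1t)\le N^4\eps_0f(t)=C_1^{-3}f(t)$ for $t\geq\tau(z)$. Thus $f(C_1^n\tau(z))\le C_1^{-3n}$ for $n\geq0$, and the claim follows by summation.
\end{proof}

\subsection{Stability in probability}\label{ss:stab}

We show next that the Green function is close to the deterministic one at every energy, and that its imaginary part is of order $1/\tau$.

\begin{prop}\label{p:stab}
Let $d_0(b_n,b_M)\to0$ and $z_n\to E\in I$, put $\tau_n=\tau^{(b_n)}(z_n)$, and let $\xi$ be as in Lemma~\ref{l:xi}. Along a subsequence, for every $j$, the pair $(\Gm_o(z_n),\tau_n\Im\Gm_o(z_n))$ converges in law under $\PP_j^{(b_n)}$ to $(\xi_j,Y)$, where $0<Y<\infty$ almost surely.
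\end{prop}
\begin{proof}
We evaluate all Green functions at $z_n$ and set $g_x=\Gm_x-\xi_x$, $h_x=\Im\Gm_x$,
\begin{align*}
\Phi_x=\frac{\phi(\Gm_x)}{\tau_n}\geq\frac1{\tau_nh_x},\qquad Q_x=\frac{|g_x|^2}{\tau_nh_xu_x}=\frac{|\Gm_x-\xi_x|^2}{u_x(1+|\Gm_x|^2)}\,\Phi_x .
\end{align*}
The root is regular with probability tending to one, and we condition on this event. By Lemmas~\ref{l:rob} and~\ref{l:mom}, the variables $\Phi_x$ are tight and their limit laws have finite second moments. We pass to a subsequence along which, for each label of the root, the pairs $(\Gm_x,\Phi_x)\in\Ch\times[0,\infty)$, $x\in\{o\}\cup S_o$, converge jointly in law. The $Q_x\le C\Phi_x$ are continuous functions of these pairs. We mark limits by a star. The limits at the vertices of $S_o$ are independent, and the law of each limit depends only on the label.

\emph{Step 1: $Q^*_x=0$.} Let the root have label $j$. From \eqref{e:rec} and \eqref{e:im} we get
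\begin{align}\label{e:g}
g_o=\xi_j\Gm_o\Big(z_n-E+\sum_{x\in S_o}g_x\Big),\qquad h_o\geq|\Gm_o|^2\sum_{x\in S_o}h_x .
\end{align}
Let $\alpha,\beta\in\C^{S_o}$ be the normalizations of the vectors $(g_x/\sqrt{h_x})_x$ and $(\sqrt{h_x})_x$, with $\alpha=\beta$ if all $g_x$ vanish. Since $1/(\tau_nh_x)$ is tight, \eqref{e:g} implies
\begin{align}\label{e:Q}
Q_o\le|\langle\alpha,\beta\rangle|^2\sum_{x\in S_o}p_xQ_x+o(1),
\end{align}
where $o(1)$ tends to zero in probability.

Choose $j$ such that $q=\|Q_o^*\|_{L^2}$ is maximal, and assume $q>0$. By \eqref{e:Q},
\begin{align*}
q\le\Big\|\sum_xp_xQ_x^*\Big\|_{L^2}\le\sum_xp_x\|Q^*_x\|_{L^2}\le q .
\end{align*}
Equality forces $\sum_xp_x=1$ and that all $Q_x^*$, $x\in S_o$, coincide almost surely. As they are independent, they equal the constant $q$. All labels occur in $S_o$, so also $Q_o^*=q$.

The remaining limits in this step are in probability. We have $|\alpha_x|^2\to p_x$ and, by \eqref{e:Q}, $|\langle\alpha,\beta\rangle|\to1$. So $\alpha-\omega\beta\to0$ for a random $\omega$ of modulus one, and $\alpha_x\beta_x-\omega p_x\to0$. As functions of $x$, $g_x$ is proportional to $\alpha_x\beta_x$ and $p_x$ is proportional to $u_x$. Therefore
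\begin{align*}
\frac{g_x/u_x}{g_y/u_y}\to1,\qquad x,y\in S_o.
\end{align*}
For $x\neq y$ the numerator and the denominator are independent. Fixing a suitable value of the denominator by Fubini's theorem, we find deterministic $t_n\in\C\setminus\{0\}$ with $g_x/t_n\to u_x$. This holds for all $x\in S_o$, hence for all labels, and hence for the root.

Since $|g_x|^2\geq u_xQ_x/\Phi_x$, the numbers $|t_n|$ are bounded away from zero. We divide the identity in \eqref{e:g} by $t_n$ and use $\sum_xp_x=1$ to obtain
\begin{align*}
\Gm_o\to\frac{u_j}{\xi_j\sum_xu_x}=\overline{\xi_j}.
\end{align*}
As $\Im\Gm_o>0$ and $\Im\xi_j\geq0$, it follows that $|g_o|\le|\Gm_o-\overline{\xi_j}|\to0$. This contradicts $g_o/t_n\to u_j$. So $q=0$.

\emph{Step 2: $\Phi_x^*>0$.} By Step 1, $\Gm_o^*=\xi_j\neq0$ almost surely on $\{\Phi_o^*>0\}$. By \eqref{e:g} we have $\Phi_x\geq\Phi_o|\Gm_o|^2/(1+|\Gm_o|^2)$ for $x\in S_o$. So $\Phi_o^*>0$ implies $\Phi_x^*>0$ for all $x\in S_o$. The probabilities $\pi_j=\PP_j(\Phi_o^*>0)$ thus satisfy
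\begin{align*}
\pi_j\le\prod_{k}\pi_k^{M_{j,k}}.
\end{align*}
By \eqref{e:quant}, the largest $\pi_j$ is positive. For this $j$ the inequality gives $\pi_j\le\pi_j\pi_k$ for all $k$, so all $\pi_k$ equal one. The claim follows since $\tau_nh_o=(1+|\Gm_o|^2)/\Phi_o$.
\end{proof}

With $b_n=b_M$ the proposition shows that $\Gm_j(z)\to\xi_j$ as $z\to E$. So $\xi=\xi(E)$ is unique and continuous on $\R$, and $\Lambda$ is open. For $E\in\Sigma_M$, the matrix $(|\xi_j|^2M_{j,k})$ fixes the positive vector $\Im\xi$ by \eqref{e:im}. Its spectral radius is therefore one on $\Sigma_M$ and, by continuity, on $\si_M$. Since $|\xi_j|<1$, we conclude that $\si_M\subset\Lambda$.

\section{Critical energies}\label{s:crit}

From now on $I\subset\Lambda$ is compact. We call $E\in I$ \emph{critical} for $b$ if $\limsup_{z\to E}\tau(z)=\infty$.

\subsection{Limit fields}

Let $z_m\to E$ with $\tau(z_m)\to\infty$. We mark each vertex $x$ of $\te$ by
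\begin{align*}
\big(\Gm_x(z_m),\tau(z_m)\Im\Gm_x(z_m)\big)\in\Ch\times[0,\infty].
\end{align*}
The space of marks is compact and the law of the tree is fixed. So, along a subsequence and for all labels of the root, the marked trees converge in law in the product topology. We call the limit a \emph{limit field at $E$} and denote its marks by $(X_x,Y_x)$. We keep the symbol $\PP_j$, and we let $\nu_j$ be the law of $X_o$ under $\PP_j$. The following properties pass to the limit.
\begin{itemize}
\item[(L1)] Given the configurations in a finite subtree containing $o$, the marked forward trees of the vertices just outside of it are independent, with laws $\PP_{a(x)}$.
\item[(L2)] $X_x=-1/(E-v_x+\sum_{y\in S_x}X_y)$ whenever at most one $X_y$ is infinite.
\item[(L3)] $Y_x\geq|X_x|^2\sum_{y\in S_x}Y_y$, with the convention $0\cdot\infty=0$.
\item[(L4)] If $Y_x<\infty$, then $X_x\in\Rh$.
\end{itemize}

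A limit field is \emph{degenerate} if there are real numbers $\xi'_j$ with $0<|\xi_j'|<1$, and $L>1$, such that for all $j$
\begin{align*}
\PP_j(X_o=\xi'_j)=1,\qquad\PP_j(1/L<Y_o<L)\geq7/8.
\end{align*}
The goal of this section is the following statement.

\begin{prop}\label{p:crit}
There is $\de>0$ such that the following holds if $d_0(b,b_M)<\de$.
\begin{itemize}
\item[(i)] For every non-degenerate limit field at an energy in $I$, each $\nu_j$ has an absolutely continuous part on $\R$ of mass at least $1-\eps_1$.
\item[(ii)] For every admissible $M'$, only finitely many energies in $I\cap\si_{M'}$ are critical.
\end{itemize}
\end{prop}

For the next three lemmas we fix $E_*\in I$ such that $\xi=\xi(E_*)$ is real, and we take $u$ from Lemma~\ref{l:xi}. Given $r>0$ and $L>1$, a vertex $x$ is \emph{typical} if
\begin{align*}
|X_x-\xi_x|<r^2u_x\qquad\text{and}\qquad1/L<Y_x<L.
\end{align*}
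Then $X_x$ is real by (L4). A limit field for $b$ at $E$ is \emph{close} if $|E-E_*|\le r^2$, $d_0(b,b_M)\le\eps$ and, for some $L$,
\begin{align*}
\PP_j(o\text{ is typical})\geq1-\eps,\qquad j\in\A.
\end{align*}
Here $r$ and $\eps$ are sufficiently small constants which depend only on $M$, $E_*$ and $u$.

We will use the linearization of the map $F_j(w)=-1/(E-v_j+\sum_xw_x)$ at a regular vertex. For complex $d_x$ with $|d_x|\le2r$, Taylor's formula gives
\begin{align}\label{e:lin}
F_j\big((\xi_x+u_xd_x)_x\big)=\xi_j+u_j\Big(\sum_xp_xd_x+O(r^2)\Big).
\end{align}
Note also that $\partial F_j/\partial w_x=F_j^2$.

\subsection{An absolutely continuous component}

\begin{lemma}\label{l:smooth}
If a close limit field is not degenerate, then each $\nu_j$ has an absolutely continuous part on $\R$ of mass at least $1-\eps_1$.
\end{lemma}
\begin{proof}
Assume first that, for every label $k$, the variable $X_o$ takes almost surely a single value $\xi'_k$ on the event that $o$ is typical. With positive probability a regular root and its forward neighbors are all typical, so $\xi'_j=F_j((\xi'_x)_x)$. Let $\beta_j=\PP_j(X_o\neq\xi_j')\le\eps$. If the root is regular and exactly one $x\in S_o$ has $X_x\neq\xi'_x$, then $X_o\neq\xi'_j$. Hence
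\begin{align*}
\beta_j\geq(1-\eps)^N\sum_kM_{j,k}\beta_k .
\end{align*}
As $2(1-\eps)^N>1$, the smallest $\beta_j$ vanishes, and then all of them do. So the field is degenerate.

We may therefore fix a label $k$ such that the law $\nu'$ of $X_o$ under $\PP_k(\,\cdot\mid o\text{ is typical})$ is not a point mass. Let $j\in\A$.

\emph{Step 1: A block of depth three.} In the third sphere of $\T$, with root label $j$, we choose distinct vertices $e_0,e_1,e_2$ of labels $k,j,j$. We do this so that the product $\ka$ of $\xi_x^2$ over the three ancestors is the same for $e_1$ and $e_2$. If $|\A|=1$, any choice works. Otherwise take $l\neq j$ and paths with the label sequences $jllk$, $jljj$ and $jjlj$. The number $\ka$ is also the product of the weights $p_x$ along the path to $e_1$ or $e_2$. These products sum to at most one over the third sphere, so $2\ka<1$.

Let $x$ have label $j$, and let the spheres $0,1,2$ of $\te_x$ be regular. We write $xe$ for the vertex of the third sphere of $\te_x$ that corresponds to $e$. Three steps of the recursion express $X_x$ through the values $w_e=X_{xe}$. We call this function the \emph{block map}. Let $\mathcal D$ be the closed complex disc of radius $ru_j$ about $\xi_j$. Suppose that $w_{e_1},w_{e_2}\in\mathcal D$ and that $|w_e-\xi_e|\le r^2u_e$ for all other $e$. By \eqref{e:lin}, the block map has the following properties.
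\begin{itemize}
\item It is holomorphic, and its value has distance at most $(\ka+\frac12)ru_j$ from $\xi_j$.
\item At real points, its derivatives in $w_{e_1}$ and $w_{e_2}$ lie in $[\ka/\lm,\ka\lm]$, where $\lm=1+O(r)$. Its derivative in $w_{e_0}$ lies in $[c,C]$.
\end{itemize}
We take $r$ so small that $2\ka\lm<1$ and $\lm^4<(3/2)^{1/8}$.

\emph{Step 2: A tree of blocks.} The \emph{active} vertices form the largest set of vertices $x$ of label $j$ such that
\begin{itemize}
\item $X_x\in\mathcal D\cap\R$, and the spheres $0,1,2$ of $\te_x$ are regular,
\item $xe$ is typical for all $e\neq e_1,e_2$,
\item each of $xe_1$, $xe_2$ is active or typical, and at least one of them is active.
\end{itemize}
The removal procedure from Lemma~\ref{l:rob} now gives $q_{n+1}\le C\eps+q_n^2$. So the root is active with probability at least $1-C\eps\geq1-\eps_1$. It remains to show that $X_o$ has an absolutely continuous law conditioned on this event.

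Let $\Act_0=\{o\}$, let $\Act_{n+1}$ consist of the active vertices $xe_1,xe_2$ with $x\in\Act_n$, and put $\Act=\bigcup_n\Act_n$. For $x\in\Act$ let $V_x=X_{xe_0}$. The vertices $xe\notin\Act$ with $x\in\Act$ and $e\neq e_0$ are called \emph{frozen}.

By Step 1, the requirement $X_x\in\mathcal D\cap\R$ follows from the other requirements on $x$. So prescribing $\Act_0,\dots,\Act_n$ amounts to the following conditions: the blocks above $\Act_n$ are regular, their vertices $xe_0$ and their frozen vertices are typical, those frozen vertices that have the form $xe_1$ or $xe_2$ are not active, and the vertices of $\Act_n$ are active. Given the regular blocks, these conditions concern disjoint forward trees. By (L1), this has two consequences.

First, $\Act$ is a Galton Watson tree with one or two offspring, and with mean at least $2-C\eps>3/2$. Hence $|\Act_n|\geq(3/2)^n$ for large $n$, almost surely \cite{AN}. Second, given $\Act$ and the values at the frozen vertices, the $V_x$, $x\in\Act$, are independent with law $\nu'$. We condition on $\Act$ and the frozen values. Since $2\ka\lm<1$, the block maps contract, and $X_o$ is a function of the $V_x$.

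\emph{Step 3: The characteristic function.} Let $n$ be large and $m=\lfloor n/8\rfloor$. For each $x\in\Act_m$ choose one descendant $y(x)\in\Act_n$, and condition on all $V$ other than the $V_{y(x)}$. Then $X_x$ is a function of $V_{y(x)}$ alone, whose derivative lies between $c(\ka/\lm)^{n-m}$ and $C(\ka\lm)^{n-m}$. Let $X_x^0$ be its value at $V_{y(x)}=\xi_k$.

By Step 1, $X_o=f((X_x)_{x\in\Act_m})$ with a holomorphic map $f:\mathcal D^{\Act_m}\to\mathcal D$. Each $X_x^0$ has distance at least $(\frac12-\ka)ru_j$ from the boundary of $\mathcal D$. Cauchy's estimate on the complex line through $X^0$ and $X$ therefore gives
\begin{align*}
X_o=f(X^0)+\sum_{x\in\Act_m}Z_x+O\big((\ka\lm)^{2(n-m)}\big),\qquad Z_x=\partial_xf(X^0)(X_x-X_x^0),
\end{align*}
with a constant that does not depend on $n$. The $Z_x$ are real and independent. Since $\partial_xf(X^0)$ lies in $[(\ka/\lm)^m,(\ka\lm)^m]$ and $\nu'$ has positive variance,
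\begin{align*}
|Z_x|\le C_2(\ka\lm)^n,\qquad\Var Z_x\geq c(\ka/\lm)^{2n}
\end{align*}
for some constant $C_2$. For real $t$ with $|t|$ large, let $n$ be minimal with $C_2(\ka\lm)^n|t|\le1$. Then
\begin{align*}
|\EE e^{itZ_x}|\le\exp(-ct^2\Var Z_x)\le\exp(-c\lm^{-4n}).
\end{align*}
Averaging over the other $V$, we obtain
\begin{align*}
|\EE e^{itX_o}|\le\exp\big(-c(3/2)^m\lm^{-4n}\big)+C|t|(\ka\lm)^{7n/4}\le C|t|^{-3/4}.
\end{align*}
So the characteristic function is square integrable. Given $\Act$ and the frozen values, $X_o$ thus has a density.
\end{proof}

\subsection{A lower bound on the whole projective line}

\begin{lemma}\label{l:spread}
Consider a close, non-degenerate limit field at $E\in\Sigma_{M'}$, where $M'$ is admissible. For every $R>0$ there is $c>0$ such that, for all $j$ and all Borel sets $B\subseteq\R$,
\begin{align}\label{e:source}
\PP_j\big(X_o\in B,\ Y_o\geq R(1+X_o^2)\big)\geq c\int_B\frac{dt}{1+t^2}.
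\end{align}
\end{lemma}
\begin{proof}
Let $O_j\subseteq\Rh$ be the open set of points near which $\nu_j$ dominates a positive multiple of $dt/(1+t^2)$.

\emph{Step 1: $O_j=\Rh$ for all $j$.} In this step the root has the configuration $M'_j$, which has positive probability, and $F_j'$ denotes the corresponding map in (L2). The convolution of two or more nonzero absolutely continuous measures has a density bounded from below on some interval. So $O_j\neq\emptyset$ by Lemma~\ref{l:smooth}. In each variable, $F'_j$ is a M\"obius transformation that depends continuously on the other, finite, variables. Hence
\begin{align}\label{e:O}
w_x\in O_{a(x)}\text{ for all }x\in S_o,\text{ at most one }w_x\text{ infinite}\quad\Longrightarrow\quad F'_j(w)\in O_j .
\end{align}
If one $O_k$ equals $\Rh$, then all do, by \eqref{e:O}. Assume that none does. Then $\infty\in O_{a(x)}$ holds for at most one $x\in S_o$, since otherwise \eqref{e:O} would give $O_j=\Rh$.

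Let $\zeta_k\in\h$ be the boundary values at $E$ of the truncated Green functions of $\T^{M'}$, so that $F'_j((\zeta_x)_x)=\zeta_j$. The map
\begin{align*}
m_k(\omega)=\Re\zeta_k+i\,\frac{1+\omega}{1-\omega}\,\Im\zeta_k
\end{align*}
sends the unit disc onto $\h$, with $m_k(0)=\zeta_k$ and $m_k(1)=\infty$. Let $\ell_k$ be the largest length of an open arc of the unit circle in $m_k^{-1}(O_k)$. Choose $j$ with minimal $\ell_j$ and fix an open arc $W$ of length $\ell_j$. The sets
\begin{align*}
P_k=\{\alpha\in\C\mid|\alpha|=1,\ m_k(\alpha W)\subseteq O_k\}
\end{align*}
are non-empty. For any choice of $\alpha_x\in P_{a(x)}$, $x\in S_o$, consider
\begin{align*}
f(\omega)=m_j^{-1}\Big(F'_j\big((m_{a(x)}(\alpha_x\omega))_x\big)\Big).
\end{align*}
This rational function preserves the disc and the circle, and $f(0)=0$. So it is a finite Blaschke product. Counting the poles of $\sum_xm_{a(x)}(\alpha_x\omega)$, we see that its degree is the number of distinct $\alpha_x$. By \eqref{e:O}, $m_j(f(W))\subseteq O_j$.

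If the degree is at least two, then $|f'|>1$ on the circle. In this case $f(W)$ is the whole circle or an arc longer than $\ell_j$, which is impossible. So the degree is one for every choice. As $|S_o|\geq2$ and all labels occur in $S_o$, all $P_k$ consist of one and the same point $\alpha$. Then $f(\omega)=\alpha'\alpha\omega$ with $|\alpha'|=1$, and $\alpha'\alpha\in P_j$. Hence $\alpha'=1$. But at $\omega=\overline\alpha$ the sum has a pole, so $m_j(\alpha')=0\neq m_j(1)$. This is a contradiction.

\emph{Step 2: Large values of $Y$.} Now let the root be regular, and let $R'>0$ be arbitrary. First let all forward neighbors but one be typical. By Step 1, applied to the remaining one, $X_o$ is real and as large as we wish with positive probability. Since $Y_o\geq X_o^2/L$ by (L3), we have $\PP_j(X_o\in\R,\ Y_o\geq R')>0$ for all $j$.

Next, let one forward neighbor have $Y\geq R'$ and a value $X$ in a suitable bounded interval. Leave a second one free and let the others be typical. Then $Y_o\geq R'|X_o|^2$, and by Step 1 the law of $X_o$ on this event dominates a multiple of $dt/(1+t^2)$. This proves \eqref{e:source} outside of any given neighborhood of $0$.

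Finally, let one forward neighbor $x$ have $Y_x\geq R'X_x^2$ with $X_x$ near $\infty$, and let the others be typical. Then $X_o$ ranges over a neighborhood of $0$ that does not depend on $R'$, and $|X_oX_x|\geq1/2$. So $Y_o\geq R'/4$. By the previous paragraph, applied to $x$, we obtain \eqref{e:source} near $0$.
\end{proof}

\subsection{Counting resonances}

This is the only place where $E_*\in\Lambda$ is used.

\begin{lemma}\label{l:res}
A close limit field at $E\in\Sigma_{M'}$, with $M'$ admissible, is degenerate.
\end{lemma}
\begin{proof}
Assume that it is not, so that \eqref{e:source} holds. Let $o=x_0,\dots,x_n=x$ be a forward path in $\T$. We condition on the event that $x_0,\dots,x_{n-1}$ are regular and that all their forward neighbors off the path are typical. This event has probability at least $(1-\eps)^{Nn}$. We also condition on the marks of these neighbors. Writing $X_k,Y_k$ for the marks of $x_k$, we have $X_k=-1/(W_k+X_{k+1})$ with known real numbers $W_k$. The pair $(X_n,Y_n)$ still has its unconditioned law.

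Define a reference solution by $\gm_n=\xi_x$ and $\gm_k=-1/(W_k+\gm_{k+1})$. Since all weights $p_y$ are smaller than one, \eqref{e:lin} gives $|\gm_k-\xi_{x_k}|\le ru_{x_k}$ by induction. In particular,
\begin{align*}
(1-Cr)|\xi_{x_k}|\le|\gm_k|\le1-c.
\end{align*}
We exclude the finitely many values of $X_n$ for which $X_n=\gm_n$ or some $X_k$ is $0$ or $\infty$, and we put
\begin{align*}
w_k=\frac1{X_k-\gm_k},\qquad\Pi_k=\gm_0^2\cdots\gm_{k-1}^2,\qquad \Pi_0=1.
\end{align*}
From $X_k-\gm_k=X_k\gm_k(X_{k+1}-\gm_{k+1})$ we get
\begin{align}\label{e:w}
w_{k+1}=X_k\gm_kw_k=\gm_k^2w_k+\gm_k .
\end{align}
Let $w^*$ solve $w^*_{k+1}=\gm_k^2w^*_k+\gm_k$ with $w_0^*=0$. It depends only on the $W_k$, and $|w_k^*|\le C_3$ with a constant $C_3$ independent of the path. Moreover, $w_k=w_k^*+\Pi_kw_0$.

Let $\mathcal E_x$ be the event that, in addition to the above, $X_n$ is real and
\begin{align*}
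|w_n-w_n^*|\le\Pi_n^{1/2},\qquad Y_nw_n^2\geq L(1+C_3)^2 .
\end{align*}
On $\mathcal E_x$ we have $|w_0|\le\Pi_n^{-1/2}$, and so
\begin{align*}
|w_k|(\Pi_n/\Pi_k)^{1/2}\le C_3(\Pi_n/\Pi_k)^{1/2}+\Pi_k^{1/2}\le1+C_3 .
\end{align*}
By (L3) we have $Y_k\geq X_k^2Y_{k+1}$. With the first equality in \eqref{e:w}, this shows that $Y_kw_k^2/\Pi_k$ is non-increasing in $k$. Therefore
\begin{align*}
Y_k\geq\frac{Y_nw_n^2}{w_k^2\,\Pi_n/\Pi_k}\geq L,\qquad k=0,\dots,n.
\end{align*}
So on $\mathcal E_x$ no vertex of the path is typical, while all forward neighbors of $x_0,\dots,x_{n-1}$ off the path are. Looking at the point where two paths separate, we see that the events $\mathcal E_x$, $|x|=n$, are disjoint.

We have $w_n=1/(X_n-\xi_x)$ and $w_n^2\geq1/(2(1+X_n^2))$. Apply \eqref{e:source} with $R=2L(1+C_3)^2$. It shows that the law of $w_n$ on the event $\{Y_nw_n^2\geq L(1+C_3)^2\}$ dominates a multiple of Lebesgue measure on $[-1-C_3,1+C_3]$. The conditional probability of $\mathcal E_x$ is thus at least $c\Pi_n^{1/2}$, with $c$ independent of $x$ and $n$. By the Perron Frobenius theorem,
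\begin{align*}
1\geq\sum_{|x|=n}\PP_j(\mathcal E_x)\geq c\big((1-\eps)^N(1-Cr)\big)^n\sum_{|x|=n}\prod_{k<n}|\xi_{x_k}|\geq c\big((1-\eps)^N(1-Cr)\rho(E_*)\big)^n .
\end{align*}
Since $\rho(E_*)>1$ and $r,\eps$ are small, the right hand side is unbounded in $n$. This is a contradiction.
\end{proof}

\subsection{Degenerate fields}

\begin{lemma}\label{l:deg}
Let $M'$ be admissible for $b$. There are only finitely many $E\in I\cap\Sigma_{M'}$ at which $b$ has a degenerate limit field.
\end{lemma}
\begin{proof}
Write $v(s)$ for the value of $v_x$ at a vertex with configuration $s$. For a degenerate field, (L2) shows that $(E,\xi')$ lies in the real algebraic set defined by
\begin{align*}
\xi'_j\Big(E-v(s)+\sum_ks_k\xi'_k\Big)=-1\qquad\text{for all $j$ and $s$ with }\PP_j(s)>0.
\end{align*}
A real algebraic set is a finite union of smooth semialgebraic manifolds, and a polynomial has only finitely many critical values on each of them \cite[Proposition~2.9.10 and Theorem~9.6.2]{BCR}. We discard these values of the coordinate $E$. At every remaining point the set has a tangent vector of the form $(1,D)$, $D\in\R^{\A}$. Differentiation gives
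\begin{align}\label{e:D}
D_j=\xi_j'^{\,2}\Big(1+\sum_ks_kD_k\Big)\qquad\text{whenever }\PP_j(s)>0.
\end{align}
We show that this leads to a contradiction.

Let $\Pi_x$ be the product of $\xi_y'^{\,2}$ over the strict ancestors $y$ of $x$ in $\te$, and let $t_n=\sum_{|x|=n}\Pi_x$. Iterating \eqref{e:D} from a root of label $j$, we get
\begin{align*}
D_j=\sum_{|x|<n}\Pi_x\xi_x'^{\,2}+\sum_{|x|=n}\Pi_xD_x .
\end{align*}
Suppose that $D_j\le0$. Then $t_0+\dots+t_{n-1}\le Ct_n$ for all $n$, so $t_n$ tends to infinity at a deterministic rate. By (L3), $Y_o\geq\sum_{|x|=n}\Pi_xY_x$. Given the tree up to sphere $n$, each of these $Y_x$ exceeds $1/L$ with probability at least $7/8$. By Markov's inequality, $Y_o\geq t_n/(2L)$ with probability at least $3/4$. This contradicts $\PP_j(Y_o<L)\geq7/8$. Hence all $D_j$ are positive.

Let $\zeta_j\in\h$ be as in the proof of Lemma~\ref{l:spread}. Then
\begin{align*}
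\zeta_j-\xi_j'=\zeta_j\xi'_j\sum_kM'_{j,k}(\zeta_k-\xi'_k),\qquad\Im\zeta_j=|\zeta_j|^2\sum_kM'_{j,k}\Im\zeta_k .
\end{align*}
By the Cauchy Schwarz inequality, the positive numbers $q_j=|\zeta_j-\xi'_j|^2/\Im\zeta_j$ satisfy $q_j\le\xi_j'^{\,2}\sum_kM'_{j,k}q_k$. On the other hand, $D_j>\xi_j'^{\,2}\sum_kM'_{j,k}D_k$ by \eqref{e:D}. These inequalities are incompatible for a label $j$ that maximizes $q_j/D_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:crit}]
We claim that, for small $\de$, every non-degenerate limit field at $E\in I$ satisfies the conclusion of (i) and has $E\notin\Sigma_{M'}$ for all admissible $M'$. Since $\si_{M'}\setminus\Sigma_{M'}$ is finite, (ii) then follows from Lemma~\ref{l:deg}.

If the claim is false, there are counterexamples for processes $b_n$ with $d_0(b_n,b_M)\to0$, at energies $E_n\to E_*\in I$. Choose $z_n$ with $|z_n-E_n|\le1/n$ such that, for all labels, the law of the mark of the root at $z_n$ is within Prokhorov distance $1/n$ of its law in the $n$-th field. By Proposition~\ref{p:stab}, along a subsequence the root marks of these fields converge in law to $(\xi_j(E_*),Y)$, with $0<Y<\infty$. By (L4), $\xi(E_*)$ is real. Fix $r$ and $\eps$ for $E_*$, and choose $L$ such that $1/L<Y<L$ with probability greater than $1-\eps$ for all labels. Then the $n$-th field is close for large $n$. This contradicts Lemma~\ref{l:smooth} or Lemma~\ref{l:res}.
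\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of the main theorem]
Choose $\de$ so small that Proposition~\ref{p:crit} and Lemma~\ref{l:rob} apply and that $2(N+1)\de\le\eps_1$. Then Lemma~\ref{l:perc} applies with the robust vertices as the good ones. Let $U$ be the corresponding set. Let $Z$ be the finite set of critical energies in $J$.

We cover $J\setminus Z$ by countably many bounded open intervals $I'$ such that $\tau(E+i\eta)$ is bounded for $E\in I'$ and small $\eta$. By Lemma~\ref{l:mom}, Fubini's theorem and Fatou's lemma, almost surely
\begin{align}\label{e:fin}
\liminf_{\eta\downarrow0}\int_{I'}\big(\Im\Gm_y(E+i\eta)\big)^{-2}dE<\infty\qquad\text{for all $I'$ and all }y\in\Rob.
\end{align}
By \eqref{e:G}, the measure $\mu_x$ is therefore absolutely continuous on $J\setminus Z$ for all $x\notin U$.

(a) Let $\mathcal K$ be the singular continuous spectral subspace associated with $J$. The operator $H$ acts boundedly on $\mathcal K$, and all functions in $\mathcal K$ vanish outside of $U$. Let $B$ be a connected component of $U$, which is finite. Let $H_B$ be the corresponding principal submatrix and $\chi$ its characteristic polynomial. For $\psi\in\mathcal K$ we have $(H\psi)|_B=H_B(\psi|_B)$, and hence
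\begin{align*}
(\chi(H)\psi)|_B=\chi(H_B)(\psi|_B)=0.
\end{align*}
As $H$ has no eigenvectors in $\mathcal K$, the space $\chi(H)\mathcal K$ is dense in $\mathcal K$. So all functions in $\mathcal K$ vanish on $B$. Thus $\mathcal K=\{0\}$.

(b) Let $\te$ be infinite and $x\in\te$. An infinite forward path leaves $U$ infinitely often, so there is a robust $y$ with $|y|>|x|$. By \eqref{e:fin} and Fatou's lemma, $\Im\Gm_y(E+i0)>0$ for almost every $E\in J$. Regard $x$ as the root, which does not change $\te_y$, and apply \eqref{e:im} along the path from $x$ to $y$. We get $\Im G_x\geq|f|^2\Im\Gm_y$, where $f$ is a finite product of analytic maps $\h\to\h$. Such maps have finite nonzero boundary values almost everywhere. So the density $\pi^{-1}\Im G_x(E+i0)$ is positive almost everywhere on $J$.

(c), (d) We claim that, almost surely, for every eigenvalue $E\in J$ all eigenfunctions vanish outside of a set $U_E$ which satisfies the conclusions of Lemma~\ref{l:perc}. For $E\notin Z$ we take $U_E=U$. Since $Z$ is finite and deterministic, it remains to treat a fixed $E\in Z$.

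Suppose first that $\liminf_{\eta\downarrow0}\tau(E+i\eta)<\infty$. By Lemma~\ref{l:mom}, Fatou's lemma and \eqref{e:G}, almost surely $\liminf_{\eta\downarrow0}|G_x(E+i\eta)|<\infty$ for all $x\notin U$. So $\mu_x(\{E\})=0$ for these $x$, and again $U_E=U$. Otherwise we take a limit field along a sequence $E+i\eta_m$, and we distinguish two cases.

If the field is degenerate, then $\Gm_x(E+i\eta_m)\to\xi'_x$ in probability for all $x$. Moreover, $G_o$ equals $\Gm_o/(1-\Gm_o)$ if $H=\Delta$ and $\Gm_o$ if $H=A$. As $|\xi'_o|<1$, also $G_o(E+i\eta_m)$ has a finite limit in probability. Suppose there is an eigenfunction, and let $x$ be a vertex of its support closest to the root. If $x=o$, then $|G_o(E+i\eta)|\to\infty$. If $x\neq o$, then its restriction to $\te_x$ is an eigenfunction of $H_x$, and $|\Gm_x(E+i\eta)|\to\infty$. Both events have probability zero, so almost surely $E$ is not an eigenvalue.

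If the field is not degenerate, write $m_y=\lim_{\eta\downarrow0}\Gm_y(E+i\eta)$ whenever this limit exists in $\R$. Let $B_k$ be the countable set of $t\in\R$ with $\PP_k(m_o=t)>0$. We call $y$ good unless $m_y$ exists and lies in $B_{a(y)}$. Since $\PP_k(m_o=t)\le\nu_k(\{t\})$, Proposition~\ref{p:crit}(i) shows that Lemma~\ref{l:perc} applies. Let $U_E$ be the resulting set. Suppose that $\mu_x(\{E\})>0$ and $y\in S_x$. Then $1/G_x(E+i\eta)=O(\eta)$, and $\Im\Gm_y(E+i\eta)=O(\eta)$ by \eqref{e:G}. This means that $(t-E)^{-2}$ is integrable with respect to the spectral measure of $H_y$ at $\de_y$. So $m_y$ exists, and $m_y=-\lim_{\eta\downarrow0}R_y(E+i\eta)$. The right hand side is independent of $\te_y$ given $a(y)$. By Fubini's theorem, the equality forces $m_y\in B_{a(y)}$ up to a null event. Thus $x\in U_E$, and the claim is proven.

Now let $\psi$ be an eigenfunction for $E\in J$. Its restriction to a connected component $B$ of $U_E$ satisfies $H_B(\psi|_B)=E\psi|_B$. This gives (c). If $d_1(b,b_M)\le1$, the clusters of $U_E$ are finite. A vertex together with its neighbors meets at most one cluster. So the restriction of $\psi$ to a cluster, extended by zero, solves the eigenvalue equation on $\te$, and $\psi$ is the orthogonal sum of these restrictions. Finally, assume (F). If $\psi$ has finite support and $x$ is a vertex of the support with maximal $|x|$, then the eigenvalue equation fails at any $y\in S_x$. So there are no eigenvalues in $J$, and (d) follows from (a).

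For the last statement of the theorem take $I=\si_M$ and $M'=M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:pure}]
The first statement follows from (b) and (d), since $d_0\le d_1$.

For the second one let $M=2$, so that $\si_M=[3-2\sqrt2,3+2\sqrt2]$. For large $D$ let a vertex have one forward neighbor with probability $\alpha=D^{-(1-p)/4}$, have $D$ forward neighbors with probability $\beta=D^{-(1+p)/2}$, and have two otherwise. As $D\to\infty$ we have $d_p(b,b_M)\to0$ and $\alpha\beta D\to\infty$.

Call a vertex \emph{special} if it has exactly one forward neighbor and this neighbor has $D$ forward neighbors. The number of special vertices two steps below a special vertex is binomial with parameters $D$ and $\alpha\beta$. For large $D$, a binomial variable with parameters $D$ and $\alpha\beta/2$ is at least two with probability at least $1/2$. By induction on the depth, a special vertex is then the top of an infinite binary tree of special vertices with probability at least $1/2$. So almost surely some vertex has two forward neighbors which are both tops of such trees.

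Put $\psi=(-1/2)^n$ on generation $n$ of the first of these trees, $\psi=-(-1/2)^n$ on generation $n$ of the second, and $\psi=0$ elsewhere. Then $\psi\in\ell^2(\te)$. The vertices of the support have degree two and are not adjacent to each other. The values of $\psi$ at the neighbors of any other vertex sum to zero. Hence $\Delta\psi=2\psi$, and $2$ is an eigenvalue in the interior of $\si_M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:regular}]
Apply the theorem with $M=K$, $M'=D$ and $I=\si_{M'}=[-2\sqrt D,2\sqrt D]\subset\Lambda$. Here $d_1\le(K+D)d_0$, so (d) applies for small $\de$. Since $\te$ is a subtree of the rooted $D$-ary tree, we have $\|A\|\le2\sqrt D$, and $I$ contains the whole spectrum.
\end{proof}

\end{document}
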